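\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}[1]{\frac{\mathrm{d}#1}{2\pi\I}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\mh}{\mathsf{h}}
\newcommand{\mn}{\mathsf{n}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Fluctuations of the five vertex model at phase coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

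\begin{abstract}
We find limit laws for the height function of the five vertex model with corner weight $r<1$ on an $N\times N$ square with scalar product boundary conditions. In the neutral region the fluctuations are of order $N^{1/3}$ and follow the Tracy--Widom law. Along the curve that separates the neutral from the repulsive region they are of order $N^{1/4}$ and follow a new law, that of a distinguished point of the Pearcey process.
\end{abstract}

\section{Introduction}

A configuration of the five vertex model is a family of vertex-disjoint up-right paths on the square lattice. Each corner of each path carries a weight $r>0$.

At $r=1$ the configurations are uniformly random lozenge tilings, whose fluctuations are well understood. One finds the Gaussian free field in the liquid region \cite{Hua}, the Airy line ensemble along the arctic curve \cite{AH}, and the Pearcey process \cite{BH,TW} at isolated cusps \cite{OR}.

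For $r<1$ there is a phenomenon which dimer models lack. De Gier, Kenyon and Watson \cite{dGKW} showed that the surface tension is linear on a set of \emph{coexistence} slopes bounded by a hyperbola. Besides frozen facets and a liquid, or \emph{repulsive}, region, a large domain then contains \emph{neutral} regions, where the variational principle does not determine the height. They conjectured that the height stays macroscopically random there; see also \cite[Question 1]{KP}. The Gibbs states on the hyperbola belong to the Kardar--Parisi--Zhang (KPZ) class \cite{Agg}, while the repulsive region is expected to have logarithmic fluctuations. Two universality classes should therefore meet along a curve. The limit theorems for stochastic models \cite{Joh00,BCG} do not see this curve, because their paths exit freely and no repulsive region forms.

Most exact results concern scalar product, or boxed plane partition, boundary conditions. The partition function is then a determinant \cite{Bog}, with known asymptotics \cite{BP,CMP}. Boundary correlation functions were recently computed in \cite{CMMOP} as a step towards the arctic curve. We know of no earlier limit law for the height on the boundary between a neutral and a repulsive region, or inside a neutral region that borders a repulsive one.

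The same question arises in last passage percolation, to which the model is closely related \cite{MMN}. Fixing the exits of the paths amounts to conditioning on a lower tail large deviation. For such events the probability \cite{Joh00,BDMMZ,BCMS} and the delocalisation of geodesics \cite{BGS} are known. Fluctuations of the conditioned passage times have been found for the upper tail \cite{BCT}.

In this paper we determine the one-point fluctuations on a square. Theorem~\ref{thm:neutral} gives the Tracy--Widom law in the neutral region, so in particular the height there is not macroscopically random for these boundary conditions. Theorem~\ref{thm:boundary} gives the exponent $1/4$ and an explicit crossover law at every interior point of the phase boundary. Theorem~\ref{thm:arctic} locates the arctic curve of the facets of vertical paths and proves Tracy--Widom fluctuations along it. We do not treat the interior of the repulsive region or the other arctic arcs. Our contour argument also uses that the domain is a square.

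We start from the determinantal formula of de Gier, Kenyon, Wheeler and Zhou \cite{dGKWZ}. It implies that any single path can be computed in a free fermion model which depends on the label of the path. Related identities occur in Johansson's work on two-time distributions \cite{Joh19}, which also leads to contour integrals of Fredholm determinants, and in the work of Gavrilova and Petrov on Grothendieck random partitions \cite{GP}. As in \cite{CDKL}, we then combine a Riemann--Hilbert analysis with a saddle point analysis. The description of limit shapes as envelopes of planes is due to Kenyon and Prause \cite{KP}.

\section{The model}

Fix $0<r<1$. We consider $k$ paths on the $N\times N$ grid. They enter from below along the columns $1,\dots,k$ and leave at the top along the columns $N-k+1,\dots,N$. A configuration has probability proportional to $r^{\#\mathrm{corners}}$. Let $x_1(t)<\dots<x_k(t)$ be the columns occupied after $t$ rows. The height function is
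\[
H(s,t)=\#\{j:\ x_j(t)\le s\},
\]
where real arguments are rounded down. We take $k=\lfloor cN\rfloor$ with
\begin{equation}\label{eq:regime}
0<c<\frac{2r}{1+r}.
\end{equation}
For the regular hexagon, $c=1/2$, this says $r>1/3$. The model is invariant under a half turn, so we only describe the lower left part of the square.

\subsection{The phase boundary}

Condition \eqref{eq:regime} is equivalent to $\beta\in(0,1)$, where
\[
\beta^2=c(2-c)\frac{(1+r)^2}{4r}.
\]
Put $\omega(z)=(1-rz)(1-r/z)$ and
\begin{equation}\label{eq:psi}
\psi(v)=2\sinh\tfrac v2\,\sqrt{\cosh^2\tfrac v2-\beta^2},\qquad
\kappa=\psi'''-\psi'=\frac{3\beta^2(1-\beta^2)^2\cosh\frac v2}{4(\cosh^2\frac v2-\beta^2)^{5/2}}>0.
\end{equation}
We write $(\ms,\mt)$ for a point of the unit square and define a family of planes, indexed by $v\in\Rbb$, by
\begin{equation}\label{eq:eta}
\eta_{\ms,\mt}(v)=\frac c2+\frac{r}{1-r^2}\Big[(\ms-\tfrac12)(e^{-v}-r)-(\mt-\tfrac12)(e^{v}-r)-\psi(v)\Big].
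\end{equation}
The equations $\eta'_{\ms,\mt}(v)=\eta''_{\ms,\mt}(v)=0$ have the solution
\[
(\ms,\mt)=P(v):=\Big(\tfrac12-\tfrac12e^{v}(\psi'-\psi''),\ \tfrac12-\tfrac12e^{-v}(\psi'+\psi'')\Big).
\]
Since $P'=\frac\kappa2(e^v,-e^{-v})$, the arc $\{P(v):|v|<\log(1/r)\}$ is strictly convex. We call it the \emph{phase boundary}. Its tangent segments sweep out the \emph{neutral region}
\[
\Omega=\big\{(\ms,\mt)=P(v)+\ell(-e^v,e^{-v}):\ |v|<\log(1/r),\ \ell>0,\ \eta_{\ms,\mt}(v)<\ms\big\}.
\]
Corollary~\ref{cor:phases} justifies both names.

\subsection{Limit laws}

Let $F_2$ be the GUE Tracy--Widom distribution function.

\begin{theorem}\label{thm:neutral}
Let $(\ms,\mt)=P(v)+\ell(-e^v,e^{-v})\in\Omega$ and $\omega=\omega(e^v)$. For every $u\in\Rbb$,
\[
\lim_{N\to\infty}\Pbb\bigg(\frac{N\eta_{\ms,\mt}(v)-H(N\ms,N\mt)}{(1-r^2)^{-1}(r\ell\omega^2N)^{1/3}}\le u\bigg)=F_2(u).
\]
\end{theorem}

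The scale is proportional to the cube root of the distance to the point of tangency, as for KPZ growth from a point source placed there. It vanishes on the phase boundary, where a different law takes over.

Let $\XX_1$ consist of the two rays from $\infty e^{-3\pi\I/4}$ through $-1$ to $\infty e^{3\pi\I/4}$. Let $\XX_2$ be its image under $w\mapsto-w$, which runs downwards through $1$. Put $\varepsilon_\theta=\theta-1$ on $\XX_1$ and $\varepsilon_\theta=1-\theta^{-1}$ on $\XX_2$. For $\tau,u\in\Rbb$ define
\begin{equation}\label{eq:limitkernel}
\mathcal K_\theta(w,w')=\varepsilon_\theta(w')\int_{\I\Rbb}\dd z\,\frac{e^{\Phi_u(z)-\Phi_u(w')}}{(z-w)(z-w')},\qquad
\Phi_u(z)=-\frac{z^4}4+\frac{\tau z^2}2+uz,
\end{equation}
and
\begin{equation}\label{eq:F}
\mathcal F_\tau(u)=\oint_{|\theta|=2}\dd\theta\,\frac{\det(1+\mathcal K_\theta)_{\XX_1\cup\XX_2}}{\theta-1}.
\end{equation}
Determinants on contours are Fredholm series with respect to $\mathrm dw/2\pi\I$.

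\begin{theorem}\label{thm:boundary}
Let $|v|<\log(1/r)$, $\omega=\omega(e^v)$, $\kappa=\kappa(v)$ and $\tau\in\Rbb$. Put
\[
(\ms_N,\mt_N)=P(v)-\Big(\tau e^v\sqrt{\frac{\kappa\omega}{6rN}},\ 0\Big).
\]
For every $u\in\Rbb$,
\[
\lim_{N\to\infty}\Pbb\bigg(\frac{N\eta_{\ms_N,\mt_N}(v)-H(N\ms_N,N\mt_N)}{(1-r^2)^{-1}(r\kappa\omega^3N/6)^{1/4}}\le u\bigg)=\mathcal F_\tau(u).
\]
Moreover, $\mathcal F_\tau$ is a continuous probability distribution function.
\end{theorem}

The law $\mathcal F_\tau$ does not depend on $r$, $c$ or $v$. We show in Section~\ref{se:pearcey} that it is the law of one point of the Pearcey process. For lozenge tilings that process appears at isolated points. Here it governs a whole curve.

Finally, let $V(t)=\#\{j:x_j(t)=j\}$ count the paths that have not turned in the first $t$ rows. This is the width of the facet of vertical paths. Define
\begin{equation}\label{eq:q}
q(v)=\frac c2+\frac{c(2-c)\sinh\frac v2}{2\big[(1-c)\cosh\frac v2+\sqrt{\cosh^2\frac v2-\beta^2}\,\big]},
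\end{equation}
which increases from $0$ to $c$.

\begin{theorem}\label{thm:arctic}
For $v<\log(1/r)$ let $\ms(v)=q-(1-re^v)q'$ and $\mt(v)=c-q+(r^{-1}e^{-v}-1)q'$. Then $\ms'(v)>0$, and for every $u\in\Rbb$,
\[
\lim_{N\to\infty}\Pbb\bigg(\frac{N\ms(v)-V(N\mt(v))}{\big((1-re^v)^2\ms'(v)N/2\big)^{1/3}}\le u\bigg)=F_2(u).
\]
\end{theorem}

The plane \eqref{eq:eta} has gradient $d(v)=\frac r{1-r^2}(e^{-v}-r,\,r-e^v)$. Writing $d=(d_1,-d_2)$, we have $1-d_1-d_2=(r^{-2}-1)d_1d_2$, which is the hyperbola of \cite{dGKW,KP}. The set $\mathcal C$ of coexistence slopes is the convex hull of the arc $\{d(v):|v|\le\log(1/r)\}$.

\begin{corollary}\label{cor:phases}
Let $h$ be a subsequential limit in law of the Lipschitz functions $H(N\cdot,N\cdot)/N$. Almost surely, $\nabla h$ lies on the hyperbola throughout $\Omega$. In every disc centred on the phase boundary, $\nabla h\notin\mathcal C$ on a set of positive measure.
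\end{corollary}

\begin{proof}
By Theorem~\ref{thm:neutral}, $h=\eta_{\ms,\mt}(v)$ on $\Omega$, and by continuity also on the phase boundary. Since $\eta'_{\ms,\mt}(v)=0$, we have $\nabla h=d(v)$ on $\Omega$. The product $d(v')\cdot P'(v)$ is an increasing affine function of $\cosh(v-v')$, so $d(v)$ is the unique minimiser of $d\cdot P'(v)$ over $d\in\mathcal C$. Hence for $v_1<v_2$,
\[
h(P(v_2))-h(P(v_1))=\int_{v_1}^{v_2}d(v)\cdot P'(v)\,\mathrm dv<\min_{d\in\mathcal C}\,d\cdot\big(P(v_2)-P(v_1)\big).
\]
This is impossible if $\nabla h\in\mathcal C$ almost everywhere in a disc containing both points.
\end{proof}

Section~\ref{se:exact} gives an exact formula for the law of $H(s,t)$. Section~\ref{se:asymptotics} extracts the three limits from it, and Section~\ref{se:pearcey} studies $\mathcal F_\tau$.

\section{The height distribution}\label{se:exact}

\subsection{A free fermion representation of one path}

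Put
\[
A(w)=\frac{w+r^2-1}{w},\qquad \lambda(w)=\frac{w+r^2-1}{w-1},
\]
and let $[w^0]$ denote the constant term of an expansion at infinity. By \cite[Corollary 2.2]{dGKWZ}, the total weight of the configurations on $t$ rows with entries $y_1<\dots<y_k$ and exits $x_1<\dots<x_k$ is
\begin{equation}\label{eq:source}
G^{(t)}(x,y)=\det\big([w^0]\,w^{x_i-y_l}A^{i-l}\lambda^t\big)_{1\le i,l\le k}.
\end{equation}

Fix integers $s\ge0$, $0\le t\le N$ and $j$, and set
\[
n=s-j,\qquad m=t+j-k.
\]
We assume $0\le n<N-k$ and $m\ge0$. Define
\[
f(z)=z^{-j}(1-r/z)^n(1-rz)^m,\qquad W(z)=z^{-k}\omega(z)^{N-k}\,\frac{1-rz}{z-r}.
\]
On the unit circle $\Tbb$ we use the bilinear form $\langle p,p'\rangle=\oint_\Tbb pp'W\,\mathrm dz/2\pi\I$. Let $\PP$ be the space of polynomials of degree less than $k$. Let $\Pi$ be the projection of $L^2(\Tbb)$ onto the negative powers of $z$, and put $M=f^{-1}\Pi f$ and $\theta^M=1+(\theta-1)M$.

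\begin{lemma}\label{lem:onepath}
The form is non-degenerate on $\PP$. If $Q$ is the projection onto $\PP$ that is orthogonal for this form, then
\begin{equation}\label{eq:onepath}
\Pbb\big(H(s,t)\ge j\big)=\oint_{|\theta|=2}\dd\theta\,\frac{D(\theta)}{\theta-1},\qquad D(\theta)=\theta^{-j}\det\big(Q\theta^M|_\PP\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $C$, $\Lambda$ and $C^*$ be the matrices obtained from \eqref{eq:source} on replacing $A^{i-l}\lambda^t$ by $A^{i-j}$, $\lambda$ and $A^{j-l}$ respectively. They are unitriangular for the componentwise order on increasing $k$-tuples. The Cauchy--Binet formula gives $G^{(t)}=C\Lambda^tC^*$, and $G^{(2)}=(G^{(1)})^2$ then forces $C^*=C^{-1}$.

Suppose that $1\le j\le k$, and consider a non-zero entry $(i,l)$ of the determinant $C(x,y)$. If $i<j$ then $y_l\le x_i<x_j$. If $i=j$ then $y_l=x_j$. If $i>j$ then $A^{i-j}$ is a polynomial of degree $i-j$ in $1/w$, so $y_l\ge x_i-(i-j)\ge x_j$. Therefore $C(x,y)=0$ unless $y_j=x_j$.

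Let $\mathcal N$ be the diagonal matrix with entries $\#\{i:x_i\le s\}$. We have shown that $C$ commutes with $\mathbf 1\{\mathcal N\ge j\}$, and this is trivial for the other values of $j$. Hence
\[
G^{(N-t)}\,\mathbf 1\{\mathcal N\ge j\}\,G^{(t)}=\oint_{|\theta|=2}\dd\theta\,\frac{\theta^{-j}}{\theta-1}\;C\Lambda^{N-t}\theta^{\mathcal N}\Lambda^tC^*.
\]
We need the entry with $x_i=N-k+i$ and $y_l=l$. By Cauchy--Binet, this entry of $C\Lambda^{N-t}\theta^{\mathcal N}\Lambda^tC^*$ is
\begin{equation}\label{eq:gram}
\det\Big([w^0]\,w^{x_i-s}A^{i-j}\lambda^{N-t}\,\big\{w^{s-l}A^{j-l}\lambda^t\big\}_\theta\Big)_{i,l},
\end{equation}
where $\{\cdot\}_\theta$ multiplies the non-negative powers of $w$ by $\theta$.

Now substitute $w=1-r/z$, so that $\lambda=1-rz$ and $wA=-r(1-rz)/z$. The polynomials $p_l=z^{l-1}(1-rz)^{k-l}$, $1\le l\le k$, form a basis of $\PP$. Up to non-zero constants,
\[
w^{s-l}A^{j-l}\lambda^t=zfp_l,\qquad w^{x_i-s}A^{i-j}\lambda^{N-t}\frac{\mathrm dw}w=p_{k+1-i}\frac{W}{zf}\,\mathrm dz.
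\]
The operation $\{\cdot\}_\theta$ multiplies the non-positive powers of $z$ by $\theta$, so it sends $zfp_l$ to $zf\theta^Mp_l$. The contour is a small circle around $z=0$. It can be enlarged to $\Tbb$, because $n<N-k$ makes $W/f$ regular at $r$.

Thus \eqref{eq:gram} is a constant multiple of $\det\langle p_{k+1-i},\theta^Mp_l\rangle$. At $\theta=1$ it is the partition function, which is positive. This proves non-degeneracy, and dividing by the partition function gives \eqref{eq:onepath}.
\end{proof}

\subsection{A Fredholm determinant}

For $w\notin\Tbb$ define $R(z,w)$ by
\begin{equation}\label{eq:R}
\frac{R(z,w)}{z-w}=(1-Q)\frac1{z-w},
\end{equation}
with $Q$ acting on $z$. It is a polynomial in $z$, and it is analytic in $w$ on either side of $\Tbb$. Let $\Gamma_1$ and $\Gamma_2$ be small anticlockwise circles around $r$ and $1/r$. Put $\varepsilon_\theta=\theta-1$ on $\Gamma_1$ and $\varepsilon_\theta=1-\theta^{-1}$ on $\Gamma_2$.

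\begin{proposition}\label{prop:fredholm}
We have $D(\theta)=\det(1+K_\theta)_{\Gamma_1\cup\Gamma_2}$, where
\begin{equation}\label{eq:K}
K_\theta(w,w')=\varepsilon_\theta(w')\oint_\Tbb\dd z\,\frac{f(z)}{f(w')}\,\frac{R(z,w')}{(z-w)(z-w')}.
\end{equation}
If $n=0$ the circle $\Gamma_1$ may be omitted.
\end{proposition}

\begin{proof}
Let $\mathcal R_1$ be the space of principal parts at $r$ of order at most $n$. Let $\mathcal R_2$ be the space of principal parts at $1/r$ of order at most $m$. Put $\mathcal E=\PP\oplus\mathcal R_1\oplus\mathcal R_2$, and let $\pi_1,\pi_2$ be the projections onto the last two summands.

The space $f\mathcal E$ is spanned by $z^{-s},\dots,z^{t-1}$. So $M$ preserves $\mathcal E$ and $\det(\theta^M|_{\mathcal E})=\theta^s$. The map $1-Q$ identifies $\mathcal R_1\oplus\mathcal R_2$ with $\ker Q\cap\mathcal E$, and its inverse is $\pi_1+\pi_2$. Jacobi's identity for complementary minors gives
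\[
\det\big(Q\theta^M|_\PP\big)=\theta^s\det\big((\pi_1+\pi_2)\theta^{-M}(1-Q)|_{\mathcal R_1\oplus\mathcal R_2}\big).
\]
After $\pi_1$ we write $\theta^{-M}=\theta^{-1}[1+(\theta-1)(1-M)]$. After $\pi_2$ we write $\theta^{-M}=1+(\theta^{-1}-1)M$. The first form produces a factor $\theta^{-n}$, and $s-n=j$. Therefore
\[
D(\theta)=\det\Big(1+\big[(\theta-1)\pi_1(1-M)+(\theta^{-1}-1)\pi_2M\big](1-Q)\Big).
\]

For a Laurent polynomial $\chi$, the integral $\oint_\Tbb\frac{\chi(z)}{z-w}\dd z$ equals $(1-\Pi)\chi(w)$ for $|w|<1$ and $-\Pi\chi(w)$ for $|w|>1$. The operator added to the identity is thus $B_1B_2$, where
\[
B_1\chi(z)=\oint_{\Gamma_1\cup\Gamma_2}\dd w\,\frac{\chi(w)}{z-w},\qquad
B_2\chi(w)=\frac{\varepsilon_\theta(w)}{f(w)}\oint_\Tbb\dd z\,\frac{f(z)\,((1-Q)\chi)(z)}{z-w}.
\]
On $L^2(\Tbb)$ the range of $B_1B_2$ lies in $\mathcal R_1\oplus\mathcal R_2$, so the determinant may be taken on $L^2(\Tbb)$. It equals $\det(1+B_2B_1)$. Moving the factor $\varepsilon_\theta/f$ from the first variable to the second gives \eqref{eq:K}. If $n=0$, then $\Gamma_1$ contributes nothing to $B_1B_2$.
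\end{proof}

\section{Asymptotics}\label{se:asymptotics}

\subsection{The equilibrium measure}

Define $\alpha_0\in(0,\pi)$ by $\cos(\alpha_0/2)=\beta$, and let $\Sigma=\{e^{\I\alpha}:\alpha_0\le|\alpha|\le\pi\}$. Let $\rho(z)=\sqrt{(z+1)^2-4\beta^2z}$ be analytic off $\Sigma$ and positive on $[0,\infty)$. Consider
\begin{equation}\label{eq:g}
zg'(z)=\frac c2+\frac{r(z-1)\big[(1-c)(z+1)-\rho(z)\big]}{2(z-r)(1-rz)}.
\end{equation}
The right hand side is regular at $r$ and $1/r$, vanishes at $0$ and tends to $c$ at infinity. Computing its jump across $\Sigma$, we see that we may take
\[
g(z)=\int_\Sigma\log(z-x)\,\mathrm d\mu(x),\qquad
\mathrm d\mu(e^{\I\alpha})=\frac{2r|\sin\frac\alpha2|\sqrt{\beta^2-\cos^2\frac\alpha2}}{\pi\,\omega(e^{\I\alpha})}\,\mathrm d\alpha,
\]
where $\mu$ is positive and has mass $c$. On $\Tbb$, formula \eqref{eq:g} gives
\begin{equation}\label{eq:EL}
\re g+\frac{1-c}2\log\omega+\varphi=\text{constant},
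\end{equation}
where $\varphi=0$ on $\Sigma$ and
\[
\varphi(e^{\I\alpha})=\int_{|\alpha|}^{\alpha_0}\frac{2r\sin\frac y2\sqrt{\cos^2\frac y2-\beta^2}}{\omega(e^{\I y})}\,\mathrm dy>0\qquad(|\alpha|<\alpha_0).
\]
On the positive axis, $zg'(z)=q(\log z)$.

Let $g_N$ and $\varphi_N$ be the same functions with $c$ replaced by $k/N$. The following estimates are proved in Appendix~\ref{app:RH}.

\begin{proposition}\label{prop:R}
Put $\widetilde R(z,w)=R(z,w)e^{N(g_N(w)-g_N(z))}$. The following hold uniformly as $N\to\infty$.
\begin{enumerate}
\item[(i)] $\widetilde R(z,w)=O(N^{1/3})$.
\item[(ii)] The jump of $R(z,w)$ at $w\in\Tbb$ is $O\big(N^{1/3}e^{-2N\varphi_N(w)}e^{N\re(g_N(z)-g_N(w))}\big)$.
\item[(iii)] For $z,w$ in a small neighbourhood of a positive point, $\widetilde R(z,w)=1+O(|z-w|)+O(1/N)$.
\end{enumerate}
\end{proposition}

\subsection{Choice of contours}

Given $\ms,\mt,\mh$, put $\mn=\ms-\mh$, $\mm=\mt+\mh-c$ and
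\[
S(z)=\mn\log(1-r/z)+\mm\log(1-rz)-\mh\log z+g(z).
\]
A subscript $v$ denotes the derivative in $v=\log z$. From \eqref{eq:eta} and \eqref{eq:g},
\begin{equation}\label{eq:Sv}
\omega(z)\,S_v=(1-r^2)\big(\eta_{\ms,\mt}(v)-\mh\big).
\end{equation}

We call $(\ms,\mt,\mh,z_0)$ \emph{critical of order} $d\in\{3,4\}$ if the following hold.
\begin{itemize}
\item The numbers $\ms$, $\mt$ and $\mm$ are positive.
\item Either $\mn>0$ and $r<z_0<1/r$, or else $\mn=0$, $d=3$ and $0<z_0<1/r$.
\item $S(z_0e^y)-S(z_0)=-\nu y^d/d+O(y^{d+1})$ for some $\nu>0$.
\end{itemize}
For such data set $U(z)=\re\big(S(z)-S(z_0)\big)$.

\begin{lemma}\label{lem:monotone}
For critical data, $\mn+\mm\le1-c$. The function $U+2\varphi$ on $\Tbb$ is non-increasing in $|\arg z|$.
\end{lemma}

\begin{proof}
The function $\chi=\re g+(1-c)\log|1-rz|$ is harmonic in the unit disc. By \eqref{eq:EL} it equals a constant minus $\varphi$ on $\Tbb$. Its angular derivative is therefore non-negative on the upper semicircle. It vanishes on the real diameter, so it is non-negative in the upper half disc. Hence the second angular derivative of $\chi$ is non-negative on $(0,1)$, and $\chi_{vv}\le0$ there by harmonicity.

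Since $g_{vv}=q'$ is even in $v$, it follows that
\[
g_{vv}\le(1-c)\min\Big\{\frac{rz}{(z-r)^2},\frac{rz}{(1-rz)^2}\Big\}\qquad(z>0).
\]
At $z_0$ the equation $S_{vv}=0$ reads $g_{vv}=\mn\frac{rz}{(z-r)^2}+\mm\frac{rz}{(1-rz)^2}$, which proves the first claim. By \eqref{eq:EL}, on $\Tbb$ we have
\[
U+2\varphi=\tfrac12(\mn+\mm-1+c)\log\omega+\varphi+\text{constant}.
\]
Both terms are non-increasing in $|\arg z|$.
\end{proof}

\begin{lemma}\label{lem:contours}
For critical data there are polygonal Jordan curves $\gamma$, $\Gamma_1$, $\Gamma_2$, symmetric about $\Rbb$, with the following properties. The curve $\Gamma_1$ is omitted if $\mn=0$.
\begin{enumerate}
\item[(i)] $\gamma$ meets $\Rbb$ at $z_0$ and at one negative point. On $\gamma\setminus\{z_0\}$ we have $U<0$.
\item[(ii)] $\Gamma_1$ lies inside $\gamma$ and surrounds $r$. $\Gamma_2$ lies outside $\gamma$ and surrounds $1/r$. Each meets $\Rbb$ at two positive points, and $U>0$ on both except at $z_0$.
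\item[(iii)] If $d=4$, then $\Gamma_2,\gamma,\Gamma_1$ leave $z_0$ at angles $\pm\pi/4,\pm\pi/2,\pm3\pi/4$. If $d=3$, then $\Gamma_2,\gamma$ leave $z_0$ at angles $\pm\pi/3,\pm2\pi/3$, and $\Gamma_1$ avoids $z_0$.
\item[(iv)] $U+2\varphi>0$ at every point of $\Tbb$ on or inside $\Gamma_1$ or $\Gamma_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $U$ is symmetric about $\Rbb$ and subharmonic on $\Cbb\setminus\{0\}$. It is harmonic away from $\Sigma\cup\{r,1/r\}$. Since $\ms,\mt>0$, it tends to $+\infty$ at $0$ and at $\infty$.

Consider the component of $\{U<0\}$ that contains a short segment leaving $z_0$ in the upper direction prescribed for $\gamma$. By the minimum principle it meets $\Sigma\cup\{r,1/r\}$. If it meets $\Sigma$, it contains $-1$ by Lemma~\ref{lem:monotone}. In either case it contains a real point.

Continue the segment to a simple path in this component, and stop when it first returns to $\Rbb$. The path and its mirror image form $\gamma$. Near $z_0$, the function $U$ takes positive values on both sides of $\gamma$. By the maximum principle $\gamma$ must surround $0$, which proves (i).

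By the maximum principle again, a component of $\{U>0\}$ inside $\gamma$ contains a punctured neighbourhood of $0$. A component outside $\gamma$ contains a neighbourhood of $\infty$. So we can continue the segment prescribed for $\Gamma_2$ within $\{U>0\}$ to a large positive point. In the same way we continue the segment prescribed for $\Gamma_1$ to a small positive point. If $d=3$, we start this second path at a real point just left of $z_0$, where $U>0$. The set $\{U>0\}$ is open and symmetric, so both paths can be taken simple and, apart from their ends, in the upper half plane. Adding their mirror images gives (ii) and (iii).

For (iv), note that $-1$ is outside both curves. From a point $x\in\Tbb$ on or inside $\Gamma_i$, move along $\Tbb$ towards $-1$ until a point $x'\in\Gamma_i$ is reached. By Lemma~\ref{lem:monotone}, $(U+2\varphi)(x)\ge(U+2\varphi)(x')$. The right hand side is positive, because either $U(x')>0$, or $x'=z_0=1$ and $\varphi(1)>0$.
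\end{proof}

\subsection{Convergence of the determinant}

Fix critical data and put $\epsilon=(\nu N)^{-1/d}$. Consider integers with
\[
(n,m,j)=N(\mn,\mm,\mh)+O(\epsilon^{2-d}),
\]
and with $n=0$ if $\mn=0$. Near $z_0$ define $E$ by $E(z_0)=0$ and
\[
\Psi(z):=\frac{f(z)e^{Ng_N(z)}}{f(z_0)e^{Ng_N(z_0)}}=e^{N(S(z)-S(z_0))+E(z)}.
\]

\begin{proposition}\label{prop:limit}
Suppose that $\epsilon E_v(z_0)\to u$ and, if $d=4$, that $\epsilon^2E_{vv}(z_0)\to\tau$. Then, locally uniformly in $\theta\ne0$,
\[
D(\theta)\to\begin{cases}\det\big(1+(\theta^{-1}-1)K_{\mathrm{Ai}}\big)_{L^2(u,\infty)}&(d=3),\\[2pt]
\det(1+\mathcal K_\theta)_{\XX_1\cup\XX_2}&(d=4),\end{cases}
\]
where $K_{\mathrm{Ai}}$ is the Airy kernel. Hence $\Pbb(H(s,t)\ge j)$ tends to $F_2(u)$ or $\mathcal F_\tau(u)$ respectively.
\end{proposition}

\begin{proof}
Take the curves of Lemma~\ref{lem:contours}. Within distance $O(\epsilon)$ of $z_0$, move the vertex of $\Gamma_2$ to $z_0(1+\epsilon)$ and, if $d=4$, that of $\Gamma_1$ to $z_0(1-\epsilon)$. Their distance from $\gamma$ is then at least a constant times $\epsilon$.

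In \eqref{eq:K}, first deform $\Tbb$ to $\gamma$. Then expand the small circles to $\Gamma_1$ and $\Gamma_2$ in each term of the Fredholm series. The only singularity crossed is the jump of $R$. The result is a Fredholm series on the union of $\Gamma_1$, $\Gamma_2$ and the arcs of $\Tbb$ inside them. For $w'$ on these arcs, $R(z,w')$ is replaced by its jump. On the rest of the contour,
\[
\frac{f(z)}{f(w')}R(z,w')=\frac{\Psi(z)}{\Psi(w')}\widetilde R(z,w').
\]

Uniformly on all these contours, $N^{-1}\log|\Psi|\to U$, and $\varphi_N\to\varphi$ on $\Tbb$. So outside a small disc around $z_0$, the function $\Psi$ is exponentially small on $\gamma$, and $1/\Psi$ is exponentially small on $\Gamma_1\cup\Gamma_2$. By Lemma~\ref{lem:contours}(iv), $e^{-2N\varphi_N}/\Psi$ is exponentially small on the arcs.

Inside the disc write $z=z_0(1+\epsilon\zeta)$. By Taylor's theorem, $\log\Psi$ converges to $-\zeta^3/3+u\zeta$ if $d=3$, and to $\Phi_u(\zeta)$ if $d=4$. Also $E=O(1+|\zeta|^2)$. Thus $|\Psi|\le Ce^{-\delta|\zeta|^d}$ on $\gamma$ for some $C,\delta>0$, and $1/\Psi$ obeys the same bound on the $\Gamma_i$.

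With Proposition~\ref{prop:R}, these bounds give
\[
\sup_w|K_\theta(w,w')|\le C\epsilon^{-1}e^{-\delta|\zeta'|^d}
\]
for $w'=z_0(1+\epsilon\zeta')$ on the part of $\Gamma_1\cup\Gamma_2$ in the disc. For all other $w'$ the supremum is exponentially small in $N$. By Hadamard's inequality, the $p$th term of the series is at most $C^pp^{p/2}/p!$. In the rescaled variables $\widetilde R\to1$, so dominated convergence proves the case $d=4$.

For $d=3$ only $\Gamma_2$ survives, and it runs downwards on the right of $\gamma$. In the limiting kernel insert $(w-z)^{-1}=\int_0^\infty e^{-y(w-z)}\,\mathrm dy$ and exchange the two operator factors. This gives the determinant on $L^2(u,\infty)$ of the kernel
\[
(\theta^{-1}-1)\int\dd w\int\dd z\,\frac{e^{w^3/3-yw}}{e^{z^3/3-y'z}}\,\frac1{w-z}=(\theta^{-1}-1)K_{\mathrm{Ai}}(y,y'),
\]
where both contours now run upwards. The limit is entire in $1/\theta$, so the integral in \eqref{eq:onepath} picks out its value at $\theta=\infty$. This value is $F_2(u)$.
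\end{proof}

\subsection{Proof of Theorems \ref{thm:neutral}, \ref{thm:boundary} and \ref{thm:arctic}}

For any $(\ms,\mt)$, the function
\[
J(y)=\frac{1-r^2}r\eta'_{\ms,\mt}(y)=(\tfrac12-\ms)e^{-y}+(\tfrac12-\mt)e^{y}-\psi'(y)
\]
satisfies $J''-J=-\kappa$. So $e^yJ$ has negative second derivative as a function of $e^{2y}$. In particular, $J$ has at most two real zeros counted with multiplicity. We also have
\begin{equation}\label{eq:ends}
\eta_{\ms,\mt}(\log r)=\ms,\quad \eta_{\ms,\mt}(-\log r)=c-\mt,\quad
\lim_{y\to-\infty}e^yJ=-\ms,\quad\lim_{y\to\infty}e^{-y}J=-\mt.
\end{equation}

\begin{lemma}\label{lem:critical}
Let $(\ms,\mt)=P(v)+\ell(-e^v,e^{-v})$ lie in $\Omega$ or on the phase boundary. Put $\mh=\eta_{\ms,\mt}(v)$, $z_0=e^v$ and $\omega=\omega(z_0)$. If $\ell>0$, these data are critical of order $3$ with $\nu=r\ell/\omega$. If $\ell=0$, they are critical of order $4$ with $\nu=r\kappa(v)/6\omega$.
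\end{lemma}

\begin{proof}
We have $J(v)=0$, $J'(v)=-2\ell$ and $J''(v)=-\kappa(v)$. By \eqref{eq:Sv} this gives the stated order and the value of $\nu$. Moreover,
\[
J(y)=-2\ell\sinh(y-v)-\int_v^y\sinh(y-y')\kappa(y')\,\mathrm dy'.
\]
So $J<0$ on $(v,\infty)$, and $e^{-y}J$ has a negative limit. By \eqref{eq:ends}, $\mm>0$ and $\mt>0$.

If $\ell>0$, then $\mn>0$ by the definition of $\Omega$. If $\ell=0$, then $J<0$ on $(-\infty,v)$ as well, and $\mn>0$ by \eqref{eq:ends}. Finally, if $\ms\le0$, concavity would give $J>0$ on $(-\infty,v)$ and hence $\mn<0$. So $\ms>0$.
\end{proof}

In the setting of this lemma, \eqref{eq:Sv} shows that near $z_0$, with $z=e^y$,
\begin{equation}\label{eq:Ev}
E_v=\frac{1-r^2}{\omega(z)}\Big[N\eta_{s/N,t/N}(y)-N\eta_{\ms,\mt}(y)+N\mh-j\Big]+O(1),
\end{equation}
where the error is analytic.

\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
Take $s=\lfloor N\ms\rfloor$, $t=\lfloor N\mt\rfloor$ and $j=\lceil N\mh-u\sigma\rceil$, where
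\[
\sigma=\frac{\omega}{(1-r^2)\epsilon}=\frac{(r\ell\omega^2N)^{1/3}}{1-r^2}.
\]
By \eqref{eq:Ev}, $\epsilon E_v(z_0)\to u$, and Proposition~\ref{prop:limit} applies.
\end{proof}

\begin{proof}[Proof of the limit in Theorem~\ref{thm:boundary}]
Use the critical data at $P(v)$. Take $s=\lfloor N\ms_N\rfloor$, $t=\lfloor N\mt_N\rfloor$ and $j=\lceil N\eta_{\ms_N,\mt_N}(v)-u\sigma\rceil$, where
\[
\sigma=\frac{\omega}{(1-r^2)\epsilon}=\frac{(r\kappa\omega^3N/6)^{1/4}}{1-r^2}.
\]
By \eqref{eq:Ev}, $\epsilon E_v(z_0)\to u$ and
\[
\epsilon^2E_{vv}(z_0)=\frac{r e^{-v}}{\omega}\,N(\ms-\ms_N)\,\epsilon^2+O(\epsilon)\to\tau.
\]
Proposition~\ref{prop:limit} gives the limit. The last assertion of the theorem is proved in Section~\ref{se:pearcey}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arctic}]
Take $\mh=\ms=\ms(v)$, $\mt=\mt(v)$ and $z_0=e^v$. Then $\mn=0$ and $\mm=\mm(v)=q'(v)(1-rz_0)^2/(rz_0)$. These values solve $S_v=S_{vv}=0$ at $z_0$. Differentiating the two equations along the curve gives
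\[
S_{vvv}(z_0)=\frac{rz_0}{(1-rz_0)^2}\,\mm'(v)=-\frac{\ms'(v)}{1-rz_0}.
\]
Suppose that this vanishes. By \eqref{eq:Sv}, $\eta_{\ms,\mt}-\mh$ then has four real zeros with multiplicity, one of them coming from $\omega(r)=0$. So $J$ has three zeros, which is impossible.

Hence $\mm'$ has constant sign. Since $\mm\ge0$ and $\mm\to0$ as $z_0\to1/r$, we get $\mm'<0$, $\mm>0$ and $\ms'>0$. As $\ms(v)\to0$ for $v\to-\infty$, we have $\ms>0$. Also $\mt\ge c-q>0$. The data are therefore critical of order $3$, with $\nu=\ms'(v)/(2(1-rz_0))$.

Now $V(t)\ge j$ if and only if $H(j,t)\ge j$, and for this event $n=0$. With $t=\lfloor N\mt\rfloor$ we find $E_v(z_0)=(N\ms-j)/(1-rz_0)+O(1)$. Apply Proposition~\ref{prop:limit} with $j=\lceil N\ms-u(1-rz_0)/\epsilon\rceil$.
\end{proof}

\section{The crossover distribution}\label{se:pearcey}

The series in \eqref{eq:F} converges locally uniformly in $u$, so $\mathcal F_\tau$ is continuous. As a limit of distribution functions it is non-decreasing. It remains to prove that it tends to $0$ at $-\infty$ and to $1$ at $+\infty$.

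\subsection{Relation to the Pearcey process}

Let $(n,m,j_0)$ be the integers used in the proof of Theorem~\ref{thm:boundary} for $u=0$, and put $f_0=(1-r/z)^n(1-rz)^m$. By Lemma~\ref{lem:monotone}, for large $N$ the function $W/f_0$ is a Laurent polynomial. Give a set $\mathcal I$ of $k$ integers the weight
\[
\det\big([z^{i-l}]f_0\big)_{i\in\mathcal I,\,0\le l<k}\ \det\big([z^{-i-l-1}](W/f_0)\big)_{i\in\mathcal I,\,0\le l<k}.
\]
After the substitution $z\mapsto-z$, both $f_0$ and $W/f_0$ are monomials times products of linear factors with positive coefficients. The Toeplitz matrix of such a product is totally non-negative, and the signs $(-1)^i$ cancel between the two determinants. So all the weights have the same sign, and they define a probability measure. Put
\[
X_j=\#\{i\in\mathcal I:i<j\}-j.
\]
By Cauchy--Binet, $\mathbb E\,\theta^{X_j}$ is the function $D(\theta)$ for the triple $(n,m,j)$.

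Replacing $j_0$ by $j(u)=j_0-\lfloor u/\epsilon\rfloor$ adds $\lfloor u/\epsilon\rfloor$ to $E_v$. Proposition~\ref{prop:limit} therefore shows that $X_{j(u)}$ is tight and that
\begin{equation}\label{eq:X}
\Pbb(X_{j(u)}\ge0)\to\mathcal F_\tau(u).
\end{equation}
For $j'<j$, the difference $X_{j'}-X_j$ is the number of holes of $\mathcal I$ in $[j',j)$.

The set $\mathcal I$ is a biorthogonal ensemble. It is determinantal, and its kernel is the matrix of $f_0Qf_0^{-1}$ in the basis of monomials. The holes are then determinantal with kernel $f_0(1-Q)f_0^{-1}$. For $-n\le j'<m+k$, the function $z^{j'}/f_0$ differs from the sum of its principal parts at $r$ and $1/r$ by an element of $\PP$. By \eqref{eq:R}, the $(j,j')$ entry of the hole kernel is
\[
\oint_\Tbb\dd z\oint_{\Gamma_1\cup\Gamma_2}\dd w\,\frac{f_0(z)z^{-j-1}}{f_0(w)w^{-j'}}\,\frac{R(z,w)}{z-w}.
\]
Take $j=j(u)$ and $j'=j(u')$, and multiply by $\epsilon^{-1}z_0^{j-j'}$. The deformation and the bounds in the proof of Proposition~\ref{prop:limit} show that the result converges, locally uniformly, to
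\[
K_\tau(u,u')=\int_{\I\Rbb}\dd z\int_{\XX_1\cup\XX_2}\dd w\,\frac{e^{\Phi_u(z)-\Phi_{u'}(w)}}{z-w}.
\]
This is the Pearcey kernel \cite{BH,TW}.

Along a subsequence, $u\mapsto X_{j(u)}$ thus converges in law to an integer-valued process $X(u)$ which increases by one at each point of the Pearcey process. By \eqref{eq:X}, $\mathcal F_\tau$ is the law of the point at which $X$ jumps from $-1$ to $0$. This point exists almost surely by the next lemma, which completes the proof of Theorem~\ref{thm:boundary}.

\subsection{Total mass}

\begin{lemma}
Almost surely, the Pearcey process has infinitely many points on each half line.
\end{lemma}

\begin{proof}
Since $K_\tau(-u,-u')=K_\tau(u,u')$, it suffices to treat the positive half line. Put $\phi(z)=z-z^4/4$. Scaling $z$ and $w$ by $L$ gives
\[
\frac1LK_\tau\Big(L^3+\frac yL,L^3+\frac{y'}L\Big)=\int\dd z\int\dd w\,\frac{e^{L^4(\phi(z)-\phi(w))+\tau L^2(z^2-w^2)/2+yz-y'w}}{z-w}.
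\]
We use the contours $z=-\frac12+\I p$ with $p\in\Rbb$, and $w=pe^{\pm2\pi\I/3}$ and $w=1+pe^{\pm\pi\I/4}$ with $p\ge0$. On these three contours $\re\phi$ equals respectively
\[
-\tfrac38-\tfrac14(p^2-\tfrac34)^2,\qquad \tfrac18p^4-\tfrac12p,\qquad \tfrac34+\tfrac1{\sqrt2}p^3+\tfrac14p^4.
\]
The first two contours cross transversally at $e^{\pm2\pi\I/3}$. There the first function has its maximum $-3/8$, and the second has its minimum $-3/8$. Both extrema are non-degenerate, so the double integral over these contours is $O(L^{-2})$.

Moving the contours into this position produces the residue term
\[
\int_{e^{-2\pi\I/3}}^{e^{2\pi\I/3}}\dd w\,e^{(y-y')w}=e^{-(y-y')/2}\,\frac{\sin(\sqrt3(y-y')/2)}{\pi(y-y')}.
\]
So the rescaled process near $L^3$ converges to a sine process as $L\to\infty$. The sine process has infinitely many points almost surely. Hence the positive half line contains more than any given number of points with probability one.
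\end{proof}

\appendix
\section{Connection with orthogonal polynomials}\label{app:RH}

We prove Proposition~\ref{prop:R} by the steepest descent method for Riemann--Hilbert problems, in its regular one-cut form \cite{DKMVZ,BDJ}. Weights of this type were also analysed in \cite{BDMMZ}. In this appendix $c=k/N$, and we drop the subscript $N$. All bounds are uniform, because $c$ stays in a compact subset of the range \eqref{eq:regime}.

Let $Y$ be the $2\times2$ matrix function, analytic off $\Tbb$, with
\[
Y_+=Y_-\begin{pmatrix}1&W\\0&1\end{pmatrix}\ \text{ on }\Tbb,\qquad Y(z)=\big(1+O(1/z)\big)z^{k\sigma_3}\ \text{ at }\infty.
\]
Here $\sigma_3=\mathrm{diag}(1,-1)$, and the $+$ side is the inside. The solution exists because the form is non-degenerate on $\PP$ \cite{FIK}, and it has determinant one. The entries $Y_{i1}$ are polynomials of degree at most $k$, orthogonal to all polynomials of degree at most $k-2$. The second column is given by $Y_{i2}(w)=\langle Y_{i1},(z-w)^{-1}\rangle$.

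We claim that
\begin{equation}\label{eq:RY}
R(z,w)=Y_{22}(w)Y_{11}(z)-Y_{12}(w)Y_{21}(z)=\big(Y(w)^{-1}Y(z)\big)_{11}.
\end{equation}
The right hand side equals one at $z=w$. After division by $z-w$ it therefore differs from $(z-w)^{-1}$ by an element of $\PP$. The quotient is orthogonal to $1$, and to $(z-w)p$ whenever $\deg p\le k-2$. So it is orthogonal to $\PP$, which proves \eqref{eq:RY}.

Put $b(z)=(1-rz)/(z-r)$ and
\[
\xi(z)=\int_{e^{\I\alpha_0}}^z\frac{r(x-1)\rho(x)}{2x(x-r)(1-rx)}\,\mathrm dx.
\]
By \eqref{eq:g}, $We^{2Ng}=be^{N(l-2\xi)}$ for a constant $l$. The function $e^{Ng}$ is single-valued off $\Sigma$, since $Nc=k$. On $\Tbb\setminus\Sigma$ we have $\xi=\varphi>0$. On $\Sigma$ we have $\xi_++\xi_-=0$ and $\re\xi=0$. The density of $\mu$ is positive, so $\re\xi<0$ on both sides of the interior of $\Sigma$. At each end point, $\xi$ vanishes to order exactly $3/2$.

The matrix $T=e^{-Nl\sigma_3/2}\,Y\,e^{-N(g-l/2)\sigma_3}$ tends to the identity at infinity. Its jumps are
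\[
\begin{pmatrix}1&be^{-2N\varphi}\\0&1\end{pmatrix}\ \text{ on }\Tbb\setminus\Sigma,\qquad
\begin{pmatrix}1&0\\b^{-1}e^{2N\xi_-}&1\end{pmatrix}
\begin{pmatrix}0&b\\-b^{-1}&0\end{pmatrix}
\begin{pmatrix}1&0\\b^{-1}e^{2N\xi_+}&1\end{pmatrix}\ \text{ on }\Sigma.
\]
Open a lens around $\Sigma$ using the two triangular factors, which are bounded in the lens. Away from the end points, all jumps except the middle factor are then exponentially close to the identity.

The function $b$ has an analytic logarithm near the arc $\Sigma$. So it has a Szeg\H{o} function $\mathcal S$, analytic off $\Sigma$ and bounded away from $0$ and $\infty$, with $\mathcal S_+\mathcal S_-=b$. The outer parametrix is $T_\infty=\mathcal S(\infty)^{\sigma_3}T_0\,\mathcal S^{-\sigma_3}$. Here $T_0$ is the usual solution, built from fourth roots, for the jump $\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$ on $\Sigma$.

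In fixed small discs around $e^{\pm\I\alpha_0}$ use the Airy parametrices of \cite{DKMVZ}. They are $O(N^{1/6})$, and they match $T_\infty$ on the boundary circles with relative error $O(1/N)$. The remaining problem has analytic jumps $1+O(1/N)$, so its solution is $1+O(1/N)$ uniformly up to the contour. Consequently $T=O(N^{1/6})$ everywhere. Near any positive point, $T=(1+O(1/N))T_\infty$, and $T_\infty$ is analytic there with determinant one.

By \eqref{eq:RY}, $\widetilde R(z,w)=(T(w)^{-1}T(z))_{11}$. This gives parts (i) and (iii) of Proposition~\ref{prop:R}. The jump of $R$ at $w\in\Tbb$ is
\begin{multline*}
W(w)\big[Y_{21}(w)Y_{11}(z)-Y_{11}(w)Y_{21}(z)\big]\\
=b(w)e^{-2N\xi(w)}e^{N(g(z)-g(w))}\big[T_{21}(w)T_{11}(z)-T_{11}(w)T_{21}(z)\big],
\end{multline*}
and this gives part (ii).\qed

\end{document}
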